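\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{assumption}[subsection]{Basic Assumption}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ZZ}{\mathbb{Z}}
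\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\triv}{triv}

\title[Optimal higher Blakers--Massey theorems]{Optimal higher Blakers--Massey theorems for structured ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every connective operad, we determine the best possible constants in the higher Blakers--Massey theorem of Ching and Harper and in its dual, with no monotonicity hypothesis. The first constant is governed by the operad and the second by its Koszul dual. For associative, commutative, and $E_n$ ring spectra, this strictly improves the dual theorem for cubes of dimension at least three and removes its connectivity hypothesis on the initial vertex.
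\end{abstract}

\maketitle

\section{Introduction}

Ching and Harper \cite{CH} extended Goodwillie's higher Blakers--Massey theorems \cite{G} from spaces to algebras over an operad in spectra. Their estimates underlie work on derived Koszul duality \cite{CH2}, iterated delooping \cite{Bl}, skeleta of algebras \cite{BL}, and functor calculus completions \cite{CaH}. These estimates are the same for all operads. In this paper we find the optimal estimates for each individual operad. It turns out that the dual estimate of \cite{CH} is not optimal for the most familiar examples. For instance, a strongly cartesian $d$-cube of connective ring spectra is more cocartesian, by $d-2$ degrees, than that estimate predicts.

\begin{assumption}
Throughout, $(\C,\otimes,\one)$ is a stable presentably symmetric monoidal $\infty$-category. We fix a full subcategory $\C_{\geq0}$ of \emph{connective} objects which contains $\one$ and is closed under small colimits, extensions, and tensor products. We fix an operad $\cO$ in $\C$ with every $\cO(r)$ connective, and a nonempty finite set $W$. There is no further condition on $\cO(0)$ or $\cO(1)$.
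\end{assumption}

\begin{rem}
The main example is the category of modules over a connective commutative ring spectrum $\cR$. Taking instead symmetric sequences of $\cR$-modules, with their Day convolution product, gives the left $\cO$-modules of \cite{CH}. See \cite{Hau,PS} for the comparison with point-set models. All constructions in this paper are derived.
\end{rem}

\begin{rem}
An object $M$ is \emph{$m$-connective} if $\Sigma^{-m}M\in\C_{\geq0}$, and $\conn M$ is the supremum of such $m$. Thus ``connective'' is called ``$(-1)$-connected'' in \cite{CH}. A map is \emph{$k$-connected} if its cofiber is $(k+1)$-connective. For algebras these notions refer to underlying objects. The constants $k_V$ below lie in $\ZZ\cup\{\infty\}$, and an estimate with value $\infty$ means that every finite estimate holds. We call a conclusion ``$k$-(co)cartesian'' \emph{optimal} if, whenever $k$ is finite, some cube satisfying the hypotheses is not $(k+1)$-(co)cartesian.
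\end{rem}

We recall the two theorems to be improved, \cite[1.7 and 1.11]{CH}. Let $\X$ be a $W$-cube of $\cO$-algebras in $\cR$-modules with $\X_\emptyset$ connective, and let $-1\leq k_U\leq k_V$ for $\emptyset\neq U\subset V\subset W$. Let $\lambda$ range over the partitions of $W$ into nonempty sets. If each face $\partial_\emptyset^V\X$ is $k_V$-cocartesian, then $\X$ is $k$-cartesian for
\begin{equation}\label{eq:CH1}
k=-|W|+\min_\lambda\sum_{V\in\lambda}(k_V+1).
\end{equation}
If each face $\partial_{W-V}^W\X$ is $k_V$-cartesian, then $\X$ is $k$-cocartesian for
\begin{equation}\label{eq:CH2}
k=\min\Bigl\{k_W+|W|-1,\ |W|+\min_{\lambda\neq\{W\}}\sum_{V\in\lambda}k_V\Bigr\}.
\end{equation}
These are the best previous estimates for operad algebras known to us.

Our main results are Theorems \ref{thm:BM}, \ref{thm:dual}, and \ref{thm:terminal}. We begin with two of their consequences.

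\begin{thm}[Optimal dual Blakers--Massey theorem for $E_n$ ring spectra]\label{thm:En}
Let $\cR$ be a nonzero connective commutative ring spectrum, $1\leq n\leq\infty$, and $|W|\geq2$. Let $\X$ be a $W$-cube of $E_n$-algebras in $\cR$-modules with $\X_W$ connective. Suppose that $\partial_{W-V}^W\X$ is $k_V$-cartesian, with $k_V\geq-1$, for each nonempty $V\subset W$. Then $\X$ is $k$-cocartesian for
\[
k=|W|-2+\min_\mu\sum_{V\in\mu}(k_V+1),
\]
where $\mu$ ranges over the covers of $W$ by nonempty sets. This is optimal, even among cubes of connective algebras with $\X_\emptyset$ initial.
\end{thm}

When the $k_V$ are monotone, covers can be replaced by partitions. The term belonging to a partition $\lambda\neq\{W\}$ then exceeds the corresponding term of \eqref{eq:CH2} by $|\lambda|-2$. For a strongly cartesian cube with $k_i=k_{\{i\}}$, we obtain $2|W|-2+\sum_ik_i$ in place of $|W|+\sum_ik_i$. Note also that $\X_\emptyset$ need not be connective.

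For a general operad, put $\Lambda=\cO(1)$, let $\cP$ be the part of $\cO$ in positive arities, and let $\cK=\Lambda\circ_\cP\Lambda$ be the bar construction. This is the symmetric sequence underlying the Koszul dual cooperad. Define
\[
c_r=\conn\cO(r),\qquad \kappa_r=\conn\cK(r),\qquad
c_{\geq s}=\inf_{r\geq s}c_r,\qquad \kappa_{\geq s}=\inf_{r\geq s}\kappa_r.
\]
The next theorem gives the optimal constants under exactly the hypotheses of \cite{CH}.

\begin{thm}[Optimal estimates in the monotone case]\label{thm:monotone}
Let $\X$ be a $W$-cube of $\cO$-algebras with $\X_\emptyset$ connective, and let $-1\leq k_U\leq k_V$ for $\emptyset\neq U\subset V\subset W$.
\begin{itemize}
\item[(a)] If $\partial_\emptyset^V\X$ is $k_V$-cocartesian for each nonempty $V$, then $\X$ is $k$-cartesian for
\[
k=-|W|+\min_\lambda\Bigl(c_{\geq|\lambda|}+\sum_{V\in\lambda}(k_V+1)\Bigr).
\]
\item[(b)] If $\partial_{W-V}^W\X$ is $k_V$-cartesian for each nonempty $V$, then $\X$ is $k$-cocartesian for
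\[
k=|W|-1+\min_\lambda\Bigl(\kappa_{\geq|\lambda|}+\sum_{V\in\lambda}k_V\Bigr).
\]
\end{itemize}
Both estimates are optimal for every $\cO$ and every choice of the $k_V$.
\end{thm}

We always have $c_r\geq0$, $\kappa_1\geq0$, and $\kappa_r\geq1$ for $r\geq2$ (Proposition \ref{prop:K}). Substituting these lower bounds recovers \eqref{eq:CH1} and \eqref{eq:CH2}. For $\cR$-modules and $r\geq2$, we have $\kappa_r=1$ exactly when $\pi_0\cO$ has a nonzero indecomposable operation of arity $r$. So for strongly cartesian cubes with $|W|\geq2$ and finite $k_i$, the estimate \eqref{eq:CH2} is optimal precisely when there is such an operation in some arity $r\geq|W|$.

We now drop monotonicity. A \emph{covering list} is a finite sequence $\bV=(V_1,\dots,V_r)$ of subsets of $W$ with union $W$; repetitions and empty sets are allowed. For an $\cO$-algebra $B$, let $\overline{B}\in\C$ be the cofiber of the unit $\cO(0)\to B$. The empty set now carries a constant of its own. In the next two theorems, the choice $k_\emptyset=-1$ says just that $\X_\emptyset$ is connective.

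\begin{thm}[Optimal higher Blakers--Massey theorem]\label{thm:BM}
Let $k_V\geq-1$ for all $V\subset W$. Let $\X$ be a $W$-cube of $\cO$-algebras such that $\overline{\X}_\emptyset$ is $(k_\emptyset+1)$-connective and $\partial_\emptyset^V\X$ is $k_V$-cocartesian for each nonempty $V$. Then $\X$ is $k$-cartesian for
\[
k=-|W|+\min_{\bV}\Bigl(c_r+\sum_{j=1}^r(k_{V_j}+1)\Bigr),
\]
where $\bV=(V_1,\dots,V_r)$ ranges over covering lists. This is optimal for every $\cO$ and every choice of the $k_V$.
\end{thm}

With all $c_r$ replaced by $0$, the estimate follows from \cite{CH} by lowering $k_V$ to $\min_{V'\supset V}k_{V'}$. What is new in Theorem \ref{thm:BM} is the dependence on $\cO$ and the optimality.

The dual answer is subtler. For a covering list $\bV$, let $\Delta(\bV)$ be the simplicial complex whose simplices are the nonempty subsets of $W$ containing no nonempty $V_j$. This is the independence complex of the hypergraph of nonempty $V_j$. Let $S\Delta(\bV)$ be its unreduced suspension, a pointed space, with $S\emptyset=S^0$.

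\begin{thm}[Optimal higher dual Blakers--Massey theorem]\label{thm:dual}
Let $k_V\geq-1$ for all $V\subset W$. Let $\X$ be a $W$-cube of $\cO$-algebras such that $\overline{\X}_\emptyset$ is $(k_\emptyset+1)$-connective and $\partial_{W-V}^W\X$ is $k_V$-cartesian for each nonempty $V$. Then $\X$ is $k$-cocartesian for
\[
k=-1+\min_{\bV}\Bigl(\conn\bigl(\cK(r)\otimes S\Delta(\bV)\bigr)+\sum_{j=1}^r(k_{V_j}+1)\Bigr),
\]
where $\bV=(V_1,\dots,V_r)$ ranges over covering lists. This is optimal for every $\cO$ and every choice of the $k_V$.
\end{thm}

The complexes cannot be eliminated from this formula: Remark \ref{rem:RP2} shows that $k$ is not determined by the numbers $c_r$, $\kappa_r$, and $k_V$. Our last theorem puts the connectivity hypothesis on the terminal vertex, and allows arbitrary $k_V$ for nonempty $V$.

\begin{thm}[Dual theorem with connective terminal vertex]\label{thm:terminal}
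Let $k_\emptyset\geq0$, and let $k_V\in\ZZ\cup\{\infty\}$ be arbitrary for nonempty $V\subset W$. Consider the $W$-cubes $\X$ of $\cO$-algebras such that $\overline{\X}_W$ is $k_\emptyset$-connective and $\partial_{W-V}^W\X$ is $k_V$-cartesian for each nonempty $V$. Put
\[
k=|W|-1+\inf_{\bV}\Bigl(\kappa_r+\sum_{j=1}^rk_{V_j}\Bigr),
\]
where $\bV=(V_1,\dots,V_r)$ ranges over covering lists. If $k\geq0$, then every such cube is $k$-cocartesian, and this is optimal. If $k<0$, then some such cube is not $0$-cocartesian.
\end{thm}

\begin{rem}[Prescribing the initial vertex]
For a connective $\cO$-algebra $A$ in $\cR$-modules, the enveloping operad $\cO_A$ is connective, and its algebras are the $\cO$-algebras under $A$; see \cite[Section 3]{CH}. Theorems \ref{thm:BM} and \ref{thm:dual}, applied to $\cO_A$ with $k_\emptyset=\infty$, therefore give the optimal estimates among cubes with $\X_\emptyset=A$.
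\end{rem}

\begin{rem}[Other settings and remaining cases]
The Basic Assumption includes chain complexes, and motivic spectra with the homotopy $t$-structure; the latter setting was proposed in \cite[Section 1]{CH}. We do not treat nonconnective operads, or the hypotheses of Theorems \ref{thm:BM} and \ref{thm:dual} with some $k_V\leq-2$. Nor do we find the best negative estimate when $k<0$ in Theorem \ref{thm:terminal}.
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts about algebras, filtrations, and the bar construction. Section \ref{sec:cubes} contains the proofs. In place of the cubical inductions of \cite{G,CH}, we filter a cube so that its associated graded consists of free algebras, for Theorem \ref{thm:BM}, or of trivial algebras, for the dual theorems. The key step is Theorem \ref{thm:linear}, which reduces the dual problem to a question about tensor powers of cubes in $\C$.

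Both kinds of filtration are known. For cell attachments see Elmendorf--Mandell \cite{EM}, \cite{CH}, and Galatius--Kupers--Randal-Williams \cite[Section 6]{GKRW}. For degeneration to a trivial algebra over a reduced operad, see Antol\'in-Camarena--Brantner--Heuts \cite[Section 5]{ABH}. Proposition \ref{prop:Hurewicz} is a graded form of the Hurewicz theorems for indecomposables in \cite{HH,GKRW}. We prove the versions that we need.

\section{Preliminaries}\label{sec:prelim}

An operad is an associative algebra in symmetric sequences in $\C$ under the composition product $\circ$; see \cite[Section 4.1.2]{Br} and \cite[Section 3]{He}. Let $\D$ be a presentably symmetric monoidal $\infty$-category with a colimit-preserving symmetric monoidal functor from $\C$. Symmetric sequences act on $\D$ by
\[
\mathcal{M}(E)=\bigoplus_{r\geq0}\bigl(\mathcal{M}(r)\otimes E^{\otimes r}\bigr)_{h\Sigma_r},
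\]
and $\Alg_\cO(\D)$ is the category of left $\cO$-modules for this action. The initial algebra is $\cO(0)$. We use the following standard facts about modules and relative tensor products; see \cite[Sections 4.2, 4.4, and 4.7]{HA}.
\begin{itemize}
\item $\Alg_\cO(\D)$ has all small limits and colimits. The forgetful functor is conservative and preserves limits and sifted colimits. Every algebra $B$ is naturally the realization of its resolution $\cO^{\circ(\bullet+1)}(B)$.
\item A colimit-preserving symmetric monoidal functor $\D\to\D'$ under $\C$ induces a left adjoint on $\cO$-algebras, compatible with free algebras. Both it and its right adjoint are computed on underlying objects.
\item Algebras in a diagram category with the objectwise tensor product are diagrams of algebras.
\item Restriction along an operad map $\cP\to\cO$ has left adjoint $\cO\circ_\cP-$. The relative composition product is the realization of the two-sided bar construction. It is associative, and exact in the first variable.
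\end{itemize}

\begin{prop}\label{prop:colim}
Colimits of connective $\cO$-algebras are connective. If $Y\to Y'$ is an objectwise $\ell$-connected map of diagrams of connective algebras, then $\colim Y\to\colim Y'$ is $\ell$-connected.
\end{prop}

\begin{proof}
The colimit is the realization of a simplicial algebra with terms $\cO(\colim\cO^{\circ p}(Y))$, where the inner colimit is taken in $\C$. Colimits in $\C$ preserve connective objects and $\ell$-connected maps between them. So does $E\mapsto\cO(E)$, because the cofiber of $E^{\otimes r}\to E'^{\otimes r}$ is an iterated extension of the objects $E^{\otimes i}\otimes\cof(E\to E')\otimes E'^{\otimes(r-i-1)}$.
\end{proof}

\begin{defn}
Let $\Fil(\D)$ be the category of sequences $M_0\to M_1\to\cdots$, and $\Gr(\D)$ the category of objects graded by weights $0,1,\dots$. Both carry Day convolution. We write $E\wt{n}$ for the filtered object that is zero below $n$ and constant at $E$ from $n$ on, and also for the graded object $E$ in weight $n$. Connectivity in $\Gr(\C)$ is measured in each weight.
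\end{defn}

The following functors preserve colimits and are symmetric monoidal, so they pass to algebras: the colimit $\Fil(\D)\to\D$, the associated graded $\gr\colon\Fil(\D)\to\Gr(\D)$, the sum over weights $\Gr(\D)\to\D$, and evaluation at $0$ on either category. Since $\C_{\geq0}$ is closed under extensions and colimits, for $M\in\Fil(\C)$ we have
\begin{equation}\label{eq:gr}
\conn(\colim M)\geq\conn(\gr M).
\end{equation}

Symmetric sequences vanishing in arity $0$ form a monoidal subcategory. The right adjoint of its inclusion takes $\cO$ to an operad $\cP$ with a map $\cP\to\cO$. On this subcategory, passage to arity $1$ is monoidal, which gives an operad map $\cP\to\Lambda=\cO(1)$.

\begin{defn}
Let $\triv$ be restriction along $\cP\to\Lambda$, from left $\Lambda$-modules to $\cP$-algebras. Its left adjoint is $Q=\Lambda\circ_\cP-$. Put $\cK=\Lambda\circ_\cP\Lambda$, so that $Q\triv M\simeq\cK\circ_\Lambda M$. Let $\cP_{\geq2}$ be the fiber of $\cP\to\Lambda$ in right $\cP$-modules.
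\end{defn}

For a $\cP$-algebra $N$ there are natural cofiber sequences of underlying objects
\begin{equation}\label{eq:seq}
\cP_{\geq2}\circ_\cP N\to N\to QN,\qquad\qquad N\to\cO\circ_\cP N\to\cO(0).
\end{equation}
The second comes from the cofiber sequence $\cP\to\cO\to\cO(0)$ of right $\cP$-modules. Its last term is concentrated in arity $0$, so the bar construction computing $\cO(0)\circ_\cP N$ is constant.

\begin{prop}\label{prop:K}
We have $\cK(0)=0$, $\cK(1)\simeq\Lambda$, and $\kappa_r\geq1$ for $r\geq2$. For $\cR$-modules and $r\geq2$, the group $\pi_1\cK(r)$ is the quotient of $\pi_0\cO(r)$ by the span of all partial composites of two operations of arity at least $2$, and their permutations.
\end{prop}

\begin{proof}
There is a cofiber sequence $\cP_{\geq2}\circ_\cP\Lambda\to\Lambda\to\cK$. Its first term is connective and vanishes in arities below $2$, which gives the first assertions. For $\cR$-modules, $\pi_0$ of that term is the ordinary relative composition product $\pi_0\cP_{\geq2}\circ_{\pi_0\cP}\pi_0\Lambda$. This is the stated quotient.
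\end{proof}

\section{Homotopical analysis of cubical diagrams}\label{sec:cubes}

We follow the terminology of \cite{G,CH}.

\begin{defn}
A \emph{$W$-cube} $\X$ is a diagram indexed by the subsets of $W$. For $U\subset V$, the face $\partial_U^V\X$ is its restriction to the subsets between $U$ and $V$. For a cube of algebras, put $L_V\X=\colim_{U\subsetneq V}\X_U$, \emph{computed in algebras}; thus $L_\emptyset\X=\cO(0)$. The cube is \emph{$k$-cocartesian} if $L_W\X\to\X_W$ is $k$-connected. It is \emph{$k$-cartesian} if $\X_\emptyset\to\lim_{U\neq\emptyset}\X_U$ is $k$-connected.
\end{defn}

The total cofiber $\tcof$ and total fiber $\tfib$ are always computed on underlying objects. For $W$-cubes, $\tcof\simeq\Sigma^{|W|}\tfib$. Hence $\X$ is $k$-cartesian if and only if $\tcof\X$ is $(k+|W|)$-connective. For a cube $M$ in $\C$ and $V\subset W$, put
\[
C_V(M)=\tcof\partial_\emptyset^VM,\qquad F_V(M)=\tfib\partial_{W-V}^WM.
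\]
The cubes $\X$ and $\overline{\X}$ differ by a constant cube, so $F_V(\X)\simeq F_V(\overline{\X})$ for $V\neq\emptyset$.

\begin{defn}
For $V\subset W$, let $H_V$ be the cube in $\C$ with value $\one$ at those $U$ with $U\supset V$, with value $0$ elsewhere, and with identity maps between the copies of $\one$. Define $J_V$ likewise by the condition $U\cap V=\emptyset$. For $V\neq\emptyset$, define $I_V$ by the condition $U\cap V\neq\emptyset$. Let $I_\emptyset$ be the constant cube $\one$.
\end{defn}

For $V\neq\emptyset$ there is a cofiber sequence $I_V\to\one\to J_V$. The total fiber of a cube that is constant in some direction vanishes. It follows that
\begin{equation}\label{eq:faces}
F_V(J_V)\simeq\one,\qquad F_V(J_{V'})=0\quad(V'\neq V).
\end{equation}
Consequently, for $V\neq\emptyset$, we have $F_V(I_V)\simeq\Sigma^{-1}\one$ and $F_V(I_{V'})=0$ when $V'\neq V$. We say that an object is \emph{built from} a family of objects if it has a finite filtration whose subquotients belong to the family.

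\begin{prop}\label{prop:built}
Every $W$-cube $M$ in $\C$ is built from each of the following families:
\begin{itemize}
\item[(a)] $H_V\otimes C_V(M)$, for $V\subset W$;
\item[(b)] $J_V\otimes F_V(M)$, for $V\subset W$;
\item[(c)] $I_\emptyset\otimes M_\emptyset$ together with $I_V\otimes\Sigma F_V(M)$, for $\emptyset\neq V\subset W$.
\end{itemize}
\end{prop}

\begin{proof}
A map $f\colon M'\to M''$ is built from the identity of $M'$ and $0\to\cof f$. It is also built from $\Sigma^{-1}\cof f\to0$ and the identity of $M''$. Applying these decompositions in each direction of the cube in turn gives (a) and (b).

For (c), consider the exact functor that sends $M$ to the cofiber of $I_\emptyset\otimes M_\emptyset\to M$. It sends $J_\emptyset\otimes E$ to zero, and $J_V\otimes E$ to $I_V\otimes\Sigma E$ for $V\neq\emptyset$. Apply it to the filtration (b).
\end{proof}

\begin{prop}\label{prop:tensor}
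Let $\bV=(V_1,\dots,V_r)$ be a list of subsets of $W$. If $\bV$ is a covering list, then
\[
\tcof\bigotimes_jH_{V_j}\simeq\one,\qquad
\tcof\bigotimes_jJ_{V_j}\simeq\Sigma^{|W|}\one,\qquad
\tcof\bigotimes_jI_{V_j}\simeq\one\otimes S\Delta(\bV).
\]
Otherwise all three total cofibers vanish. If a covering list has exactly $s$ nonempty terms, and no $s-1$ of them cover $W$, then $\one\otimes S\Delta(\bV)\simeq\Sigma^{|W|-s}\one$.
\end{prop}

\begin{proof}
If some element of $W$ is not covered, the cubes are constant in that direction. The first two formulas follow from $H_V\otimes H_{V'}\simeq H_{V\cup V'}$ and $J_V\otimes J_{V'}\simeq J_{V\cup V'}$.

The cube $\bigotimes_jI_{V_j}$ is the left Kan extension of the constant diagram $\one$ on the upward closed poset of sets $U$ that meet every nonempty $V_j$. Complementation identifies the members $U\neq W$ of this poset with the simplices of $\Delta(\bV)$. So the colimit of the punctured cube is $\one\otimes\Delta(\bV)_+$, and the cofiber of its map to $\one$ is $\one\otimes S\Delta(\bV)$.

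For the last assertion, each $I_V$ with $V\neq\emptyset$ is built from $\Sigma^{-1}J_V$ and $\one$. After tensoring, the only subquotient with nonzero total cofiber is the one that uses $\Sigma^{-1}J_V$ in all $s$ factors.
\end{proof}

\subsection{Proof of the optimal higher Blakers--Massey theorem}

For an algebra $B$ in $\D$ and a map $\alpha\colon\Sigma^{-1}E\to B$ in $\D$, we write
\[
B\cup_\alpha E=B\amalg_{\cO(\Sigma^{-1}E)}\cO(0)
\]
and say that this algebra is obtained by \emph{attaching the cell} $E$.

\begin{prop}\label{prop:cell}
There is a filtered algebra under $B\wt{0}$ with colimit $B\cup_\alpha E$ and associated graded $B\wt{0}\amalg\cO(E\wt{1})$.
\end{prop}

\begin{proof}
Attach $E\wt{1}$ to $B\wt{0}$ in filtered algebras, along the map $\Sigma^{-1}E\wt{1}\to B\wt{0}$ given by $\alpha$. Both $\colim$ and $\gr$ preserve this pushout. After applying $\gr$, the attaching map goes from weight $1$ to weight $0$ and is therefore null.
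\end{proof}

\begin{prop}\label{prop:approx}
Let $f\colon A\to B$ be an $m$-connected map of connective $\cO$-algebras, $m\geq-1$, and let $\ell\in\ZZ$. Then $f$ factors as $A\to A'\to B$, where $A'$ is connective and is obtained from $A$ by attaching finitely many $(m+1)$-connective cells, and $A'\to B$ is $\ell$-connected.
\end{prop}

\begin{proof}
Let $E=\cof f$, and let $\alpha\colon\Sigma^{-1}E\to A$ be the fiber of $f$. The nullhomotopy of $f\alpha$ extends $f$ over $A'=A\cup_\alpha E$. The map $\cO(0)\to\cO(E)$ is $m$-connected, so $A\to A\amalg\cO(E)$ is $m$-connected by Proposition \ref{prop:colim}. By Proposition \ref{prop:cell} and \eqref{eq:gr}, so is $A\to A'$. In particular $A'$ is connective.

The nullhomotopy of $\alpha$ in $A'$ defines a map $B\simeq\cof\alpha\to A'$ in $\C$, which is a section of $A'\to B$ under $A$. Hence the fiber of $A'\to B$ is a retract of $\cof(A\to A')$, and is $(m+1)$-connective. Thus $A'\to B$ is $(m+1)$-connected. Repeat the construction finitely many times.
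\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Fix an integer $\ell$ with $0\leq\ell\leq k+|W|$. We must show that $\tcof\X$ is $\ell$-connective. Every covering list satisfies
\begin{equation}\label{eq:list}
c_r+\sum_j(k_{V_j}+1)\geq\ell.
\end{equation}
All terms on the left are nonnegative, so this remains true if we replace each $k_V$ by $\min(k_V,\ell)$. We may therefore assume $k_V\leq\ell$. The map $L_V\X\to\X_V$ is $k_V$-connected for every $V$, including $V=\emptyset$. By induction and Proposition \ref{prop:colim}, all $\X_V$ are connective.

We regard cubes of algebras as algebras in cubes. Call a cell \emph{of type $V$} if it has the form $H_V\otimes E$ with $E$ an object of connectivity at least $k_V+1$. We construct an objectwise $\ell$-connected map $\Y\to\X$, where $\Y$ is obtained from the initial cube by attaching finitely many cells of these types.

Order the subsets of $W$ linearly, compatibly with inclusion. Suppose that cells of the types preceding $V$ have been attached, and that $\Y_U$ is connective and $\Y_U\to\X_U$ is $\ell$-connected for all $U$ preceding $V$. The map $L_V\Y\to\Y_V$ is an equivalence. Indeed, both sides preserve colimits in $\Y$, and they agree on $\cO(H_T\otimes E)$ for all $T\neq V$. By Proposition \ref{prop:colim}, the composite
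\[
\Y_V\simeq L_V\Y\to L_V\X\to\X_V
\]
is a $k_V$-connected map of connective algebras. Apply Proposition \ref{prop:approx} to it. Since $H_V\otimes-$ is left adjoint to evaluation at $V$, the resulting cells can be attached to $\Y$, over $\X$, as cells of type $V$. This does not change the preceding vertices, so the construction continues.

The cofiber of $\Y\to\X$ is objectwise $(\ell+1)$-connective, and hence so is its total cofiber. It therefore suffices to show that $\tcof\Y$ is $\ell$-connective. Let $D_1,\dots,D_t$ be the cells of $\Y$ in order, let $\Y^i$ be the result of attaching the first $i$, and put
\[
\cZ^i=\Y^i\amalg\cO(D_{i+1}\oplus\dots\oplus D_t).
\]
Then $\cZ^i$ is obtained by attaching $D_i$ to $\Y^{i-1}\amalg\cO(D_{i+1}\oplus\dots\oplus D_t)$. By Proposition \ref{prop:cell}, it has a filtration whose associated graded, summed over weights, is $\cZ^{i-1}$. Since $\tcof$ commutes with $\colim$ and $\gr$, the inequality \eqref{eq:gr} gives
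\[
\conn\tcof\Y=\conn\tcof\cZ^t\geq\dots\geq\conn\tcof\cZ^0.
\]
Write $\cZ^0=\cO(D)$, where $D=\bigoplus_VH_V\otimes E_V$ and $E_V$ is $(k_V+1)$-connective. By Proposition \ref{prop:tensor},
\begin{equation}\label{eq:free}
\tcof\cO(D)\simeq\bigoplus_{r\geq1}\Bigl(\bigoplus_{(V_1,\dots,V_r)\text{ covering}}\cO(r)\otimes E_{V_1}\otimes\dots\otimes E_{V_r}\Bigr)_{h\Sigma_r}.
\end{equation}
This is $\ell$-connective by \eqref{eq:list}.

For optimality, return to the original $k_V$, suppose that $k$ is finite, and choose a list attaining the minimum. Put $D_j=\Sigma^{k_{V_j}+1}H_{V_j}$ and $\X=\cO(D_1\oplus\dots\oplus D_r)$. The map $L_V\X\to\X_V$ is obtained by applying $\cO$ to a split inclusion of connective objects with $(k_V+1)$-connective complement. So $\X$ satisfies the hypotheses. The free $\Sigma_r$-orbit of $D_1\otimes\dots\otimes D_r$ contributes the summand $\Sigma^{\sum_j(k_{V_j}+1)}\cO(r)$ to $\tcof\X$. Its connectivity is exactly $k+|W|$, so $\X$ is not $(k+1)$-cartesian.
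\end{proof}

\subsection{Reduction to trivial algebras}

Call a graded object \emph{positive} if it vanishes in weight $0$. For a positive graded $\cP$-algebra $N$, the weight $n$ part of $\cP_{\geq2}\circ_\cP N$ is the realization of a simplicial object with terms
\begin{equation}\label{eq:dec}
\bigoplus_{r\geq2}\Bigl((\cP_{\geq2}\circ\cP^{\circ p})(r)\otimes\bigoplus_{n_1+\dots+n_r=n}N_{n_1}\otimes\dots\otimes N_{n_r}\Bigr)_{h\Sigma_r}.
\end{equation}
The coefficients are connective, and only weights $n_i<n$ occur. In particular, the weight $1$ part vanishes, and $N_1\simeq(QN)_1$ by \eqref{eq:seq}.

\begin{prop}\label{prop:Hurewicz}
Let $f\colon N\to N'$ be a map of positive graded $\cP$-algebras with $QN'$ connective, and let $k\geq0$. Then $f$ is $k$-connected if and only if $Qf$ is $k$-connected.
\end{prop}

\begin{proof}
Induction on weight, using \eqref{eq:seq} and \eqref{eq:dec}, shows that $N'$ is connective. Suppose that $f$ is $k$-connected in weights below $n$. Since $k\geq0$, the algebra $N$ is connective in those weights. By \eqref{eq:dec}, the first term of the cofiber sequence
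\[
\cof(\cP_{\geq2}\circ_\cP f)_n\to(\cof f)_n\to(\cof Qf)_n
\]
is then $(k+1)$-connective. So the second term is $(k+1)$-connective if and only if the third is. Both implications follow by induction on $n$.
\end{proof}

\begin{defn}
For a left $\Lambda$-module $M$, let $T(M)=\cO\circ_\cP\triv(M\wt{1})$. By \eqref{eq:seq}, this graded $\cO$-algebra is $\cO(0)$ in weight $0$, is $M$ in weight $1$, and vanishes in higher weights.
\end{defn}

\begin{prop}\label{prop:trivial}
Let $M$ be a $W$-cube of left $\Lambda$-modules with $M_W$ connective, and let $k\geq0$. Then $T(M)$ is $k$-cocartesian if and only if $\tcof(\cK\circ_\Lambda M)$ is $(k+1)$-connective.
\end{prop}

\begin{proof}
Consider the map of graded $\cP$-algebras
\[
g\colon L_W\triv(M\wt{1})\to\triv(M_W\wt{1}).
\]
Its source is positive, since evaluation at $0$ preserves colimits and the initial $\cP$-algebra is zero. The functor $\cO\circ_\cP-$ preserves colimits, so $L_WT(M)\to T(M_W)$ is $\cO\circ_\cP g$. By the second sequence in \eqref{eq:seq}, this map has the same cofiber as $g$.

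The functor $Q$ also preserves colimits, and colimits of $\Lambda$-modules are computed on underlying objects. Summed over weights, the cofiber of $Qg$ is therefore $\tcof(\cK\circ_\Lambda M)$, and its target is the connective object $\cK\circ_\Lambda M_W$. Apply Proposition \ref{prop:Hurewicz} to $g$.
\end{proof}

\begin{prop}\label{prop:flat}
There is a functor $B\mapsto B^\flat$ from $\cO$-algebras to filtered $\cO$-algebras, and a natural $\Lambda$-module structure on $\overline{B}$, with natural equivalences of algebras $\colim B^\flat\simeq B$ and $\gr B^\flat\simeq T(\overline{B})$.
\end{prop}

\begin{proof}
The functor $\Fil(\C)\to\Fun(\Delta^1,\C)$ given by $M\mapsto(M_0\to\colim M)$ preserves colimits and is symmetric monoidal for the objectwise product on the target. Its right adjoint sends $M_0\to M_1$ to $M_0\to M_1=M_1=\cdots$, and the counit is an equivalence. Let $B^\flat$ be the value of the induced right adjoint on the algebra map $\cO(0)\to B$. Then $\colim B^\flat\simeq B$. Moreover, $G=\gr B^\flat$ is the initial algebra in weight $0$, is $\overline{B}$ in weight $1$, and vanishes in higher weights.

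The unit of the adjunction given by evaluation at $0$ is an algebra map $G\to G_0\wt{0}$. Let $N$ be its fiber in graded $\cP$-algebras. Then $N$ has underlying object $\overline{B}\wt{1}$. The map $\cO\circ_\cP N\to G$ adjoint to $N\to G$ is an equivalence in positive weights by \eqref{eq:seq}. It is an equivalence in weight $0$ because both sides are initial there.

Finally, a graded $\Lambda$-module is the sum of its weight components, so there are natural maps of $\cP$-algebras
\[
N\to\triv(QN)\to\triv\bigl((QN)_1\wt{1}\bigr).
\]
The composite is an equivalence, since $N_1\simeq(QN)_1$. This gives the module structure on $\overline{B}$ and the equivalence $G\simeq T(\overline{B})$.
\end{proof}

\begin{thm}[Linearization]\label{thm:linear}
Let $k\geq0$ be an integer.
\begin{itemize}
\item[(a)] Let $\X$ be a $W$-cube of $\cO$-algebras with $\X_W$ connective. If $\cK(r)\otimes\tcof(\overline{\X}^{\otimes r})$ is $(k+1)$-connective for all $r\geq1$, then $\X$ is $k$-cocartesian.
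\item[(b)] Let $M_1,\dots,M_r$ be $W$-cubes in $\C$ with connective terminal vertices. There is a cube $\X$ of $\cO$-algebras with $\overline{\X}\simeq\Lambda\otimes\bigoplus_jM_j$ and with the following property: if $\X$ is $k$-cocartesian, then $\cK(r)\otimes\tcof\bigotimes_jM_j$ is $(k+1)$-connective.
\end{itemize}
\end{thm}

\begin{proof}
For (a), the object $\tcof(\cK\circ_\Lambda\overline{\X})$ is the realization of a simplicial object with terms
\[
\bigoplus_{r\geq1}\bigl(\cK(r)\otimes\Lambda^{\otimes pr}\otimes\tcof(\overline{\X}^{\otimes r})\bigr)_{h\Sigma_r}.
\]
It is therefore $(k+1)$-connective, and $T(\overline{\X})$ is $k$-cocartesian by Proposition \ref{prop:trivial}. Now consider the map of filtered algebras $L_W(\X^\flat)\to\X^\flat_W$. Both $\colim$ and $\gr$ commute with $L_W$. By Proposition \ref{prop:flat}, the colimit of this map is $L_W\X\to\X_W$, and its associated graded is $L_WT(\overline{\X})\to T(\overline{\X}_W)$. Apply \eqref{eq:gr} to its cofiber.

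For (b), put $M=\bigoplus_jM_j$, and let $\X$ be the sum over weights of $T(\Lambda\otimes M)$. If $\X$ is $k$-cocartesian, then so is $T(\Lambda\otimes M)$, since summing over weights commutes with $L_W$. By Proposition \ref{prop:trivial}, the object
\[
\tcof\bigl(\cK\circ_\Lambda(\Lambda\otimes M)\bigr)\simeq\bigoplus_{q\geq1}\bigl(\cK(q)\otimes\tcof(M^{\otimes q})\bigr)_{h\Sigma_q}
\]
is $(k+1)$-connective. The free $\Sigma_r$-orbit of $M_1\otimes\dots\otimes M_r$ contributes $\cK(r)\otimes\tcof\bigotimes_jM_j$ as a summand.
\end{proof}

\subsection{Proof of the optimal higher dual Blakers--Massey theorems}

It remains to combine Theorem \ref{thm:linear} with the decompositions of Proposition \ref{prop:built}. When an estimate equals $\infty$, we apply Theorem \ref{thm:linear}(a) for every finite value.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
By Proposition \ref{prop:built}(c), the cube $\overline{\X}$ is built from cubes $I_V\otimes E_V$, $V\subset W$, where $E_V$ is $(k_V+1)$-connective. In particular, all vertices of $\X$ are connective. By Proposition \ref{prop:tensor}, $\cK(r)\otimes\tcof(\overline{\X}^{\otimes r})$ is built from the objects
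\[
\cK(r)\otimes S\Delta(\bV)\otimes E_{V_1}\otimes\dots\otimes E_{V_r}
\]
for covering lists $\bV$ of length $r$. Each is $(k+1)$-connective. If $k\geq0$, Theorem \ref{thm:linear}(a) applies. Otherwise $k=-1$, and the assertion holds because $L_W\X\to\X_W$ is a map of connective algebras.

For optimality, suppose that $k$ is finite and choose a list attaining the minimum. Apply Theorem \ref{thm:linear}(b) to $M_j=\Sigma^{k_{V_j}+1}I_{V_j}$, with $k+1\geq0$ in place of $k$. The resulting cube satisfies the hypotheses, by \eqref{eq:faces} and the sentence following it. The connectivity of $\cK(r)\otimes\tcof\bigotimes_jM_j$ is exactly $k+1$, so this cube is not $(k+1)$-cocartesian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terminal}]
The hypotheses say that $F_V(\overline{\X})$ is $k_V$-connective for all $V\subset W$, including $V=\emptyset$. By Propositions \ref{prop:built}(b) and \ref{prop:tensor}, $\cK(r)\otimes\tcof(\overline{\X}^{\otimes r})$ is built from the objects
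\[
\Sigma^{|W|}\cK(r)\otimes F_{V_1}(\overline{\X})\otimes\dots\otimes F_{V_r}(\overline{\X})
\]
for covering lists of length $r$. Each is $(k+1)$-connective. If $k\geq0$, Theorem \ref{thm:linear}(a) applies.

Conversely, take a covering list for which $v=|W|-1+\kappa_r+\sum_jk_{V_j}$ is finite. Apply Theorem \ref{thm:linear}(b) to $M_j=\Sigma^{k_{V_j}}J_{V_j}$; their terminal vertices are connective because $k_\emptyset\geq0$. The resulting cube satisfies the hypotheses by \eqref{eq:faces}. Since $\cK(r)\otimes\tcof\bigotimes_jM_j$ has connectivity exactly $v+1$, the cube is not $\max(v+1,0)$-cocartesian. Choose a list with $v=k$ if $0\leq k<\infty$, and one with $v<0$ if $k<0$.
\end{proof}

\begin{rem}\label{rem:RP2}
Over a field, let $\cO$ be the free operad on one free $\Sigma_r$-orbit of degree $0$ generators in each arity $r\geq2$. For every field, $c_r=0$ for $r\geq1$, $\kappa_1=0$, and $\kappa_r=1$ for $r\geq2$.

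Let $W$ be the vertex set of the six-vertex triangulation of $\mathbb{RP}^2$. Its minimal nonfaces are ten triples. Put $k_V=-1$ for these triples and for $V=\emptyset$, and $k_V=\infty$ otherwise. Each covering list with finite constants has length at least $2$. Its complex $\Delta(\bV)$ contains $\mathbb{RP}^2$ and has the same $1$-skeleton, so it is connected and has $H_1(\Delta(\bV);\mathbb{Q})=0$. The list of all ten triples gives $\mathbb{RP}^2$ itself. Hence the optimal constant in Theorem \ref{thm:dual} is $2$ over $\mathbb{F}_2$, but is at least $3$ over $\mathbb{Q}$.
\end{rem}

\subsection{Proof of the estimates for monotone constants and for $E_n$ ring spectra}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Put $k_\emptyset=-1$. For (a), a covering list of length $r$ determines a partition into the nonempty sets among $V_j-(V_1\cup\dots\cup V_{j-1})$. This partition has at most $r$ blocks, and by monotonicity its sum $\sum_V(k_V+1)$ is at most that of the list. Conversely, a partition $\lambda$ can be padded with empty sets to any length $r\geq|\lambda|$ without changing the sum. So the constant in (a) is that of Theorem \ref{thm:BM}.

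For (b), a padded partition has $\one\otimes S\Delta(\bV)\simeq\Sigma^{|W|-|\lambda|}\one$ by Proposition \ref{prop:tensor}. It contributes $|W|-1+\kappa_r+\sum_{V\in\lambda}k_V$ to the minimum in Theorem \ref{thm:dual}. The optimal constant of that theorem is thus at most the number $k$ in (b). It remains to prove that $\X$ is $k$-cocartesian. All vertices of $\X$ are connective, as in the proof of Theorem \ref{thm:dual}, so we may assume $k\geq0$.

Put $M=\overline{\X}$. For disjoint sets $U$ and $T\neq\emptyset$, the face $\partial_U^{U\cup T}J_V$ has total fiber $\one$ if $T\subset V\subset W-U$, and total fiber zero otherwise. By Proposition \ref{prop:built}(b) and monotonicity, $\tcof\partial_U^{U\cup T}M$ is therefore $(k_T+|T|)$-connective.

For any cube $M'$ we have $\tcof(H_U\otimes M')\simeq\tcof\partial_U^WM'$. By Proposition \ref{prop:built}(a), $\tcof(M\otimes M')$ is built from the objects $\tcof\partial_\emptyset^UM\otimes\tcof\partial_U^WM'$. Iterating, we see that $\tcof(M^{\otimes r})$ is built from
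\[
\bigotimes_{j=1}^r\tcof\partial_{U_{j-1}}^{U_j}M,\qquad \emptyset=U_0\subset U_1\subset\dots\subset U_r=W.
\]
The nonempty differences $U_j-U_{j-1}$ form a partition $\lambda$ with $|\lambda|\leq r$. The factors with $U_{j-1}=U_j$ are vertices of $M$ and are connective. After tensoring with $\cK(r)$, the displayed object therefore has connectivity at least
\[
\kappa_{\geq|\lambda|}+|W|+\sum_{T\in\lambda}k_T\geq k+1.
\]
Theorem \ref{thm:linear}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:En}]
We first show that $\kappa_r=r-1$. Here $\cK(r)\simeq\cR\wedge B(r)$, where the finite spectrum $B(r)$ is the arity $r$ term of the bar construction of the reduced $E_n$ operad in spectra.

For $n=\infty$, $B(r)$ is the suspension spectrum of a partition complex and is a wedge of $(r-1)!$ spheres of dimension $r-1$; see \cite{C}. For finite $n$, Ching and Salvatore \cite[Theorem 1.1]{CS} prove that the Spanier--Whitehead dual of $B(r)$ is
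\[
\Sigma^{-n(r-1)}\Sigma^\infty_+\mathrm{Conf}_r(\mathbb{R}^n).
\]
The integral homology of this configuration space is free, and its top nonzero degree is $(n-1)(r-1)$ \cite{Co}. In both cases, the lowest nonzero homology group of $B(r)$ is free and lies in degree $r-1$. By the Hurewicz theorem, $\cK(r)$ is $(r-1)$-connective and $\pi_{r-1}\cK(r)$ is a nonzero free $\pi_0\cR$-module.

Apply Theorem \ref{thm:terminal} with $k_\emptyset=0$. A covering list contributes
\[
|W|-1+(r-1)+\sum_jk_{V_j}=|W|-2+\sum_j(k_{V_j}+1).
\]
Every summand $k_{V_j}+1$ is nonnegative. So the infimum is attained by a cover from which no member can be removed, and it equals the stated $k\geq0$. This proves the estimate.

Finally, suppose that $k$ is finite, and let $(V_1,\dots,V_r)$ be such a cover. Apply Theorem \ref{thm:linear}(b) to $M_j=\Sigma^{k_{V_j}+1}I_{V_j}$. The resulting cube satisfies the hypotheses and consists of connective algebras. Its initial vertex is the initial algebra, since no $V_j$ is empty. By Proposition \ref{prop:tensor}, the connectivity of $\cK(r)\otimes\tcof\bigotimes_jM_j$ is
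\[
(r-1)+(|W|-r)+\sum_j(k_{V_j}+1)=k+1.
\]
Hence this cube is not $(k+1)$-cocartesian.
\end{proof}

\end{document}
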